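\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\hodge}{\chi_{\mathrm{mmhs}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
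\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Donaldson--Thomas Invariants of Length 2 Flops via Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Garderen's formula for the refined BPS invariants of a two-parameter family of length 2 flops. The main step is that the motivic invariants are preserved by two reflections of the lattice of dimension vectors. We prove this from the definition of vanishing cycles by jets, where each reflection becomes the passage from a submodule to its orthogonal complement. The proof uses no derived equivalences, tilting theory or $A_\infty$-structures.
\end{abstract}

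\maketitle
\tableofcontents

\section{Introduction}

A flopping curve in a smooth threefold has a length between $1$ and $6$. For length $1$ its motivic Donaldson--Thomas invariants were computed in \cite{MMNS12,DM17}. The first computation in higher length is due to van Garderen \cite{vG20}. It concerns a family $Y_{a,b}$ of length $2$ flops, found independently by Kawamata \cite{Kaw20}, with parameters $a\geq 2$ and $b\in\N_{\geq1}\cup\{\infty\}$.

The invariants are defined through a quiver $Q$ with vertices $0,1$, arrows $c\colon 0\to1$ and $d\colon 1\to 0$, a loop $s$ at $0$, and loops $x,y$ at $1$. Its potential is
\[
W=x^2y-f(y)+y^2cd-sdc+2s^a,\qquad f(y)=y^{2a}+y^{2b+1},
\]
where $y^{2b+1}$ is omitted if $b=\infty$. The virtual motives of the stacks of nilpotent modules over the Jacobi algebra form a series $\Phi(t)$, and the BPS invariants are defined by
\begin{equation}\label{eq:bps}
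\Phi(t)=\Sym\Bigg(\sum_{0\neq\delta\in\N^2}\frac{\BPS_\delta}{\LL^{1/2}-\LL^{-1/2}}\,t^\delta\Bigg).
\end{equation}
A dimension vector $\delta=(\delta_0,\delta_1)$ corresponds to a class on the curve with rank and Euler characteristic
\[
\rk(\delta)=\delta_1-2\delta_0,\qquad \chi(\delta)=\delta_0 .
\]

\subsection{Main result}

We give a new proof of the following theorem, which is \cite[Theorem A]{vG20}. Here $\hodge$ is the realisation in monodromic mixed Hodge structures.

\begin{introthm}[van Garderen]\label{thm:A}
Let $\delta\in\N^2$ be nonzero.
\begin{itemize}
\item If $\rk(\delta)=0$, then $\BPS_\delta=\LL^{-3/2}[\PP^1]$.
\item If $|\rk(\delta)|=1$, then
\[
\BPS_\delta=\begin{cases}\LL^{-1}(1-[D_{4a}])+2 & a\leq b,\\ \LL^{-1}(1-[D_{2b+1}])+3 & a>b,\end{cases}
\]
for a genus $a$ curve $D_{4a}$ with $\mu_{4a}$-action and a genus $b$ curve $D_{2b+1}$ with $\mu_{2b+1}$-action.
\item If $|\rk(\delta)|=2$, then $\BPS_\delta=\LL^{-1/2}(1-[\mu_a])$ when $\chi(\delta)$ is odd. When $\chi(\delta)$ is even, this equality holds after applying $\hodge$.
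\item If $|\rk(\delta)|\geq3$, then $\BPS_\delta=0$ when $\rk(\delta)\nmid\chi(\delta)$. When $\rk(\delta)\mid\chi(\delta)$, this equality holds after applying $\hodge$.
\end{itemize}
\end{introthm}

\subsection{Reflections \& jets}

The hard part of the theorem is the reduction from arbitrary classes of nonzero rank to classes supported at one vertex. In \cite{vG20} this takes two steps. The stable modules are classified using tilting and silting theory. The relevant derived equivalences are then shown to preserve potentials, using Hochschild homology, Koszul duality and cyclic $A_\infty$-categories.

We replace both steps by a direct proof of the following symmetry. Put
\[
\rho_0(\delta)=(\delta_1-\delta_0,\ \delta_1),\qquad \rho_1(\delta)=(\delta_0,\ 4\delta_0-\delta_1),
\]
and set $\BPS_\delta=0$ for $\delta\notin\N^2$.

\begin{introthm}\label{thm:B}
Let $i\in\{0,1\}$. If $\delta\in\Z^2$ has $\delta_{1-i}\neq0$, then $\BPS_\delta=\BPS_{\rho_i(\delta)}$.
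\end{introthm}

Motivic vanishing cycles are defined by counting representations over the rings $\C[\tau]/(\tau^{n+1})$. A direction in which $\tr W$ is linear and nonconstant contributes nothing to this count. After discarding such contributions, we are left with a variety of invariant submodules of a free module. Taking orthogonal complements replaces $\delta$ by $\rho_i(\delta)$ and changes the sign of $\tr W$. The argument does not need $W$ to be quasi-homogeneous.

\subsection{Earlier work}

The closest earlier work is \cite{vG20} and its sequel \cite{vG22}, which obtains vanishing and symmetry results for compound Du Val singularities, again through derived equivalences. We keep three ideas from \cite{vG20}: the reduction to the vertices, the two charts used in rank $0$, and the calculation on $\A^5$ for the class $(0,2)$. For $(0,1)$ a change of variables replaces the embedded resolutions used there. For $(0,k)$ with $k\geq3$ a dimension count, modelled on Toda's formula \cite{Toda15}, replaces the comparison with Gopakumar--Vafa invariants.

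Reflection functors go back to \cite{BGP73}, and Morrison--Nagao \cite{MN15} used mutations to compute motivic invariants in the toric case. Our cancellation lemma is a version for jets of dimensional reduction \cite{BBS13,DP22}, in the spirit of the exponential integrals of \cite{DL99}. The new ingredient is its use in \S\ref{sec:refl} to reflect at the two vertices of $Q$.

\subsection{Outline of the paper}

In \S\ref{sec:quiver} we write down the Jacobi relations. The results that we quote from DT theory are stated in \S\ref{sec:tools}. None of them is specific to these flops, and the proof in \cite{vG20} rests on the same foundations. In \S\ref{sec:modules} we prove three lemmas on modules. Theorems \ref{thm:A} and \ref{thm:B} are deduced in \S\ref{sec:calc} from an identity of partition functions, which is proved in \S\ref{sec:refl}.

\section{The Jacobi Algebra}\label{sec:quiver}

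A representation of $Q$ consists of spaces $V_0,V_1$ with maps $s,c,d,x,y$, and
\begin{equation}\label{eq:trW}
\tr W=\tr\big(x^2y-f(y)\big)+2\tr s^a+\tr d(y^2c-cs).
\end{equation}
We will often use the identity
\begin{equation}\label{eq:even}
f(y)+f(-y)=2y^{2a}.
\end{equation}
By a \emph{module} we mean a finite dimensional module over the Jacobi algebra, that is, a critical point of $\tr W$. Write $f'(y)=2ay^{2a-1}+h(y^2)$, so that $h(0)=0$, and put $e=cd-ay^{2a-2}$. The relations are
\begin{equation}\label{eq:rel}
\begin{gathered}
xy+yx=0,\qquad y^2c=cs,\qquad dy^2=sd,\\
dc=2as^{a-1},\qquad x^2+ye+ey=h(y^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:centre}
The following pairs of operators on $(V_0,V_1)$ are central:
\[
z_s=(s,\ y^2),\qquad z_x=(dxc,\ xe+ex),\qquad z_y=(dyc,\ ye+ey).
\]
If all three vanish on a module, then $s=0$, $dc=0$, $e=cd$, and the operators $x,y,e$ anticommute and square to zero. In particular the module is nilpotent.
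\end{lemma}

\begin{proof}
The first three relations show that $z_s$ is central. We have $ec=ay^{2a-2}c$ and $de=a\,dy^{2a-2}$. For $\ell\in\{x,y\}$ this gives
\[
(\ell e+e\ell)c=c(d\ell c),\qquad d(\ell e+e\ell)=(d\ell c)d,
\]
and $d\ell c$ commutes with $s$. Since $ye+ey=h(y^2)-x^2$ commutes with $x$ and $y$, the element $z_y$ is central. In particular $x^2$ commutes with $e$. Then
\[
[x,xe+ex]=[x^2,e]=0,\qquad [y,xe+ex]=[ye+ey,x]=0,
\]
so $z_x$ is central. The last assertions follow from \eqref{eq:rel}, because $a\geq2$.
\end{proof}

\section{Tools from DT Theory}\label{sec:tools}

\subsection{Motives and vanishing cycles}

We use the conventions of \cite{DM15,vG20}. Coefficients lie in the Grothendieck ring of varieties with $\hat\mu$-action, with its convolution product, localised at all $[\GL_k]$. In this ring $\LL^{1/2}=1-[\mu_2]$, and an equivariant vector bundle of rank $r$ over $X$ has class $\LL^r[X]$. The same holds for an equivariant affine bundle: over an invariant affine stratum it has a section, which becomes equivariant after averaging.

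The plethystic exponential is $\Sym(\sum a_\delta t^\delta)=\prod_\delta\sum_k\Sym^k(a_\delta)t^{k\delta}$. Its inverse $\Log$ turns products into sums. It also preserves the series supported on a given submonoid of $\N^2$, and commutes with automorphisms of that submonoid.

For $n\geq1$ let $A=A_n=\C[\tau]/(\tau^{n+1})$, with $\mu_n$ acting by rescaling $\tau$. For a $\mu_n$-variety $U$ and an equivariant morphism $F\colon U\to A$, put
\[
\langle U,F\rangle=[F^{-1}(0)]-[F^{-1}(\tau^n)].
\]
Now let $F$ be a polynomial on $\A^N$. For a constructible set $Z\subset\A^N$, let $\cL_nZ\subset A^N$ consist of the jets whose reduction modulo $\tau$ lies in $Z$. The vanishing cycle of Denef--Loeser \cite{DL98,DL01} satisfies
\begin{equation}\label{eq:DL}
\int_Z\phi_F=-\LL^{-N/2}\lim_{T\to\infty}\sum_{n\geq1}\LL^{-nN}\langle\cL_nZ,F\rangle\,T^n .
\end{equation}
Indeed, the left side is by definition $\LL^{-N/2}([Z_0]-\psi)$, where $Z_0=Z\cap F^{-1}(0)$ and $-\psi$ is the limit of the series formed from the classes $[F^{-1}(\tau^n)]$. The classes $[F^{-1}(0)]$ have trivial monodromy, since the action extends to $\mathbb G_m$. Their series is $(T[Z_0]-\zeta(T))/(1-T)$, where $\zeta$ is the naive motivic zeta function. As $\zeta$ has a finite limit, this series tends to $-[Z_0]$.

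The limit in \eqref{eq:DL} is unchanged if $T$ is rescaled by a power of $\LL^{1/2}$. We use the following standard properties.
\begin{enumerate}
\item[(V1)] The class $\phi_F$ is supported on the critical locus of $F$ \cite{DL01}.
\item[(V2)] Adding to $F$ a product $uv$ of two new variables does not change the integral. This is a case of the Thom--Sebastiani theorem \cite{DL99}.
\item[(V3)] If $F$ is homogeneous of degree $r>0$ for positive weights, then
\[
\int_{\A^N}\phi_F=\LL^{-N/2}\big([F^{-1}(0)]-[F^{-1}(1)]\big),
\]
with the natural $\mu_r$-action on $F^{-1}(1)$ \cite{NP19}.
\item[(V4)] The integral over the origin is invariant under formal changes of coordinates. The integral of the trace of a potential over the nilpotent representations is invariant under formal changes of the arrows.
\end{enumerate}
Property (V4) follows from \eqref{eq:DL}. All sufficiently long monomials vanish on the jets in question, so a formal substitution acts on them as an equivariant automorphism.

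\subsection{Partition functions}

Let $Z_\delta\subset\Rep_\delta$ be $\GL_\delta$-invariant constructible sets of representations. Their partition function is
\begin{equation}\label{eq:part}
\sum_\delta\frac{\LL^{\dim\GL_\delta/2}}{[\GL_\delta]}\int_{Z_\delta}\phi_{\tr W}\cdot t^\delta .
\end{equation}
Each coefficient can be computed in any presentation of the quotient stack. We write $\Phi_\cC$ for the partition function of a constructible class $\cC$ of modules. The series $\Phi$ in \eqref{eq:bps} is that of the nilpotent modules. The function $\tr W$ will vanish on every class that we use.

Since $Q$ is symmetric, integration is a ring homomorphism from the motivic Hall algebra to commutative power series. This is due to Kontsevich--Soibelman \cite{KS08}, with the integral identity proved in \cite{Le15,NP19}; see \cite[\S6]{DM15a}. We use it in the following form.

\begin{theorem}\label{thm:hall}
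Suppose that $\cC$ consists of the modules having a filtration with successive quotients in $\cC_1,\dots,\cC_r$, and that this filtration is always unique. Then $\Phi_\cC=\Phi_{\cC_1}\cdots\Phi_{\cC_r}$.
\end{theorem}

\subsection{Quivers with one vertex}

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \cite[Theorem 6.4]{DM15} The one-loop quiver with potential $s^a$ has $\BPS_1=\LL^{-1/2}(1-[\mu_a])$, and $\BPS_k=0$ for $k\geq2$.
\item \cite{BBS13,DR21} Let $Z\subset\A^3$ be a point or a line. For the three-loop quiver with potential $\gamma_1[\gamma_2,\gamma_3]$, the commuting triples with joint spectrum in $Z$ have partition function
\[
\Phi_Z(t)=\Sym\Bigg(\sum_{k\geq1}\frac{\LL^{-3/2}[Z]}{\LL^{1/2}-\LL^{-1/2}}\,t^k\Bigg).
\]
\end{enumerate}
\end{theorem}

The references for (2) work with the Hilbert scheme of points, relative to the symmetric product in \cite{DR21}. By framed wall-crossing \cite[\S6]{DM15a}, the signed series of the Hilbert schemes with support in $Z$ is $\Phi_Z(-\LL^{1/2}t)/\Phi_Z(-\LL^{-1/2}t)$. It determines $\Phi_Z$, so the two forms are equivalent.

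\begin{theorem}\label{thm:hodge}
Let $\cW$ be a potential on the two-loop quiver, and let $\BPS_k$ be its nilpotent invariants. Let $\cM_k$ be the affine quotient of the space of pairs of $k\times k$ matrices. Let $B_k$ be the stalk at the origin of the monodromic vanishing cycles of $\tr\cW$ on the normalised intersection complex of $\cM_k$.
\begin{enumerate}
\item \cite[Theorem A]{DM20} We have $\hodge(\BPS_k)=[B_k]$. If $\cM_k$ is smooth, this is the realisation of $\int_{\{0\}}\phi_{\tr\cW}$ computed on $\cM_k$ \cite[Theorem 4.2.1]{DL98}.
\item \cite[Theorem B]{Dav19} If the completed Jacobi algebra $\Gamma$ is finite dimensional, then every $B_k$ is concentrated in degree $0$, and $\sum_kk^2\dim B_k\leq\dim\Gamma$.
\end{enumerate}
\end{theorem}

\section{Structure of Modules}\label{sec:modules}

\subsection{Relaxing nilpotency}

Let $\cS$ be the class of modules on which $s$ and $y$ are nilpotent. It is closed under submodules, quotients and extensions. By \eqref{eq:trW} and \eqref{eq:rel}, the function $\tr W$ vanishes on it. Passing to $\cS$ only affects the invariants of rank $0$.

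\begin{lemma}\label{lem:relax}
The series $\Log\Phi_\cS$ and $\Log\Phi$ have the same coefficient at every $\delta$ with $\rk(\delta)\neq0$.
\end{lemma}

\begin{proof}
Write $M\in\cS$ as $M'\oplus M''$, where $M'$ is the joint generalised kernel of $z_x,z_y$ and $M''$ is the sum of the other joint generalised eigenspaces. On a composition factor the central elements act by scalars and $z_s$ acts by zero, so $e=cd$ and $dc=0$. By Lemma \ref{lem:centre}, $M'$ is nilpotent.

Consider a composition factor of $M''$, of dimension $\delta$. Some $z_\ell$ with $\ell\in\{x,y\}$ is invertible on it, so it is not nilpotent. Since $\ell e+e\ell$ is invertible and $e$ factors through $V_0$, we have $\delta_1\leq2\delta_0$. Since $d\ell c$ is invertible, $c$ is injective and $d$ is surjective, and then $dc=0$ gives $\delta_1\geq2\delta_0$. Hence $M''$ has rank $0$.

Now $M'$ is the unique nilpotent submodule whose quotient has no nilpotent composition factor. By Theorem \ref{thm:hall}, the series $\Phi_\cS/\Phi$ is supported in rank $0$.
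\end{proof}

Let $Z^0_\delta,Z^1_\delta\subset\Rep_\delta$ consist of the representations with $s,y$ nilpotent such that, respectively,
\[
c\colon V_0\to V_1\text{ is injective},\qquad (c,yc,xc,xyc)\colon V_0^{\oplus4}\to V_1\text{ is surjective}.
\]
Let $\Phi^0,\Phi^1$ be their partition functions. We do not impose the relations \eqref{eq:rel} here. By (V1), imposing them would give the same series.

\begin{lemma}\label{lem:torsion}
We have $\Phi_\cS(t)=\Phi_\cS(t_0,0)\,\Phi^0(t)=\Phi_\cS(0,t_1)\,\Phi^1(t)$.
\end{lemma}

\begin{proof}
Since $cs=y^2c$, the pair $(\ker c,0)$ is a submodule. It is the unique submodule supported at vertex $0$ on whose quotient $c$ is injective.

The operators $x,y$ anticommute, and $x^2,y^2$ preserve $\im c$ by Lemma \ref{lem:centre}. So the submodule generated by $V_0$ is $(V_0,\im(c,yc,xc,xyc))$. It is the unique submodule which satisfies the surjectivity condition and has quotient supported at vertex $1$. Apply Theorem \ref{thm:hall} to these two filtrations.
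\end{proof}

\subsection{Semistable modules of rank zero}

Let $\cP$ be the category of nilpotent modules of rank $0$ all of whose submodules have rank $\geq0$. These are the semistable modules of slope $0$ for the slope function $-\rk/\dim$, so $\cP$ is abelian, of finite length, and closed under extensions.

Let $\Lambda$ be the exterior algebra on $x,y$. For $\ell\in\PP(\C x\oplus\C y)$ define a module $M_\ell$ by
\[
V_0=\C,\qquad V_1=\Lambda/\Lambda\ell,\qquad c(1)=1,\qquad s=d=0.
\]
These are pairwise non-isomorphic simple objects of $\cP$.

\begin{lemma}\label{lem:points}
Every simple object of $\cP$ is some $M_\ell$, and $\Ext^1(M_\ell,M_{\ell'})=0$ for $\ell\neq\ell'$.
\end{lemma}

\begin{proof}
Suppose that $M\in\cP$ is killed by $z_s,z_x,z_y$. By semistability, $c$ is injective and $V_0$ generates $M$. As $e$ anticommutes with $x,y$ and $ec=0$, we get $e=0$ and hence $d=0$. Consider the map
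\[
\bar\ell\colon V_0\to V_1/cV_0,\qquad v\mapsto\ell cv,
\]
between spaces of equal dimension. If it is singular, then $\ell cv=cw$ for some $v\neq0$ and some $w$. Since $\ell^2=0$, one of $v,w$ is a nonzero vector killed by $\ell c$. This vector defines a nonzero map $M_\ell\to M$.

If $M$ is simple in $\cP$, then the nilpotent endomorphisms $z_s,z_x,z_y$ vanish. The binary form $\det\bar\ell$ has a zero $\ell$, so $M\cong M_\ell$.

Let $0\to M_{\ell'}\to M\to M_\ell\to0$ be exact. The three central elements act through $\Hom(M_\ell,M_{\ell'})=0$. The map $\bar\ell$ is singular for $M$ because it vanishes for $M_\ell$. The resulting map $M_\ell\to M$ cannot land in $M_{\ell'}$, so the sequence splits.
\end{proof}

\section{Computation of the BPS Invariants}\label{sec:calc}

We postpone the proof of the following identity to \S\ref{sec:refl}.

\begin{prop}\label{prop:refl}
For $i=0,1$ the series $\Phi^i$ is supported on $\N^2\cap\rho_i(\N^2)$, and its coefficients at $\delta$ and $\rho_i(\delta)$ are equal.
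\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The involution $\rho_i$ fixes the classes of rank $0$, so assume $\rk(\delta)\neq0$. By Proposition \ref{prop:refl}, the series $\Log\Phi^i$ is $\rho_i$-invariant. By Lemmas \ref{lem:relax} and \ref{lem:torsion}, it agrees with $\Log\Phi$ at all classes with $\rk(\delta)\neq0$ and $\delta_{1-i}\neq0$. These two conditions are preserved by $\rho_i$.
\end{proof}

\begin{corollary}\label{cor:reduce}
If $\delta\in\N^2$ and $k=|\rk(\delta)|>0$, then
\[
\BPS_\delta=\begin{cases}
\BPS_{(0,k)}&\text{if }\chi(\delta)\equiv0\pmod k,\\
\BPS_{(k/2,0)}&\text{if $k$ is even and }\chi(\delta)\equiv k/2\pmod k,\\
0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Write $\Omega(r,\chi)$ for the invariant of rank $r$ and Euler characteristic $\chi$. In these coordinates $\rho_1(r,\chi)=(-r,\chi)$ and $\rho_0(r,\chi)=(-r,\chi+r)$. For $\chi>0$, Theorem \ref{thm:B} gives $\Omega(k,\chi)=\Omega(-k,\chi)$. It also shows that this equals $\Omega(k,\chi-k)$ provided $2\chi\neq k$. Repeating, we reach $\chi=0$, $\chi=k/2$ or $\chi<0$, which are the three cases.
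\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Rank $0$ is Lemma \ref{lem:rankzero} below. For the other ranks we apply Corollary \ref{cor:reduce}. The series $\Phi(t_0,0)$ belongs to the one-loop quiver with potential $2s^a$. After rescaling $s$, Theorem \ref{thm:known}(1) gives
\[
\BPS_{(1,0)}=\LL^{-1/2}(1-[\mu_a]),\qquad \BPS_{(k,0)}=0\quad(k\geq2).
\]
This settles all classes with $\rk(\delta)\nmid\chi(\delta)$. The series $\Phi(0,t_1)$ belongs to the two-loop quiver with potential $\cW=x^2y-f(y)$. Its invariants are found in Lemmas \ref{lem:rankone} and \ref{lem:higher}, which settle the remaining classes.
\end{proof}

\subsection{Rank zero}

\begin{lemma}\label{lem:rankzero}
For all $k\geq1$ we have $\BPS_{(k,2k)}=\LL^{-3/2}[\PP^1]$.
\end{lemma}

\begin{proof}
Harder--Narasimhan filtrations give $\Phi=\Phi_-\Phi_\cP\Phi_+$, where the nonconstant terms of $\Phi_-$ have negative rank and those of $\Phi_+$ have positive rank. So the rank $0$ part of $\Log\Phi$ is $\Log\Phi_\cP$. By Lemma \ref{lem:points} we have $\cP=\cP'\oplus\cP''$, where objects of $\cP'$ have no factor $M_y$ and objects of $\cP''$ have no other factor. Thus $\Phi_\cP=\Phi_{\cP'}\Phi_{\cP''}$. It suffices to identify these two factors with the series of Theorem \ref{thm:known}(2) for a line and for a point, in the variable $t_0t_1^2$.

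\emph{The line.} The class $\cP'$ consists of the nilpotent modules for which $(c,yc)\colon V_0^{\oplus2}\to V_1$ is invertible. Use this map to identify $V_1$ with $V_0^{\oplus 2}$. The open substack of representations on which it is invertible becomes the stack of representations of a nine-loop quiver, whose loops are $s$ and the variables in
\[
c=\mat{1\\0},\quad d=\mat{d_1&d_2},\quad x=\mat{x_1&x_2\\x_3&u_3-x_1},\quad y=\mat{0&s+u_1\\1&u_2}.
\]
We have $d(y^2c-cs)=d_1u_1+d_2u_2$, and $\tr f(y)=2\tr s^a$ when $u_1=u_2=0$. So up to cyclic permutation the potential is
\[
s[x_3,x_1]+u_1(d_1+p_1)+u_2(d_2+p_2)+u_3(x_2+x_3s),
\]
where the polynomials $p_1,p_2$ do not involve $d_1,d_2$. Take the three expressions in parentheses as coordinates in place of $d_1,d_2,x_2$. By (V2) only $s[x_3,x_1]$ remains, and modules correspond to commuting triples $(s,x_1,x_3)$.

Triangularising a triple filters the module by modules of dimension $(1,2)$, one for each joint eigenvalue. By Lemma \ref{lem:points}, the nilpotent ones among these are the $M_{x-\lambda y}$, which have $(s,x_1,x_3)=(0,0,\lambda)$. So $\cP'$ corresponds to the triples with joint spectrum on this line.

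\emph{The point.} Where $(c,xc)$ is invertible we likewise obtain a nine-loop quiver, with
\[
c=\mat{1\\0},\quad d=\mat{d_1&d_2},\quad x=\mat{0&x_1\\1&x_2},\quad y=\mat{y_1&y_2\\y_3&u-y_1}.
\]
The module $M_y$ is its one-dimensional zero representation, so $\cP''$ corresponds to its nilpotent modules. The quadratic part of the potential is $x_1u+x_2y_2-sd_1$, where for $a=2$ we absorb $2s^2$ by a linear change of $d_1$. Setting these six variables to zero leaves $d_2[y_3,y_1]-2y_1^{2a}$, by \eqref{eq:even}.

Write the quadratic part as $\sum v_iw_i$. The terms of degree $r\geq3$ that involve these variables are cyclically equivalent to some $\sum(v_ip_i+q_iw_i)$. The substitution $v_i\mapsto v_i-q_i$, $w_i\mapsto w_i-p_i$ removes them, and otherwise changes only terms of higher degree. Iterating, as in \cite{DWZ08}, brings the potential formally to
\[
\textstyle\sum v_iw_i+W'(y_1,y_3,d_2),\qquad W'=d_2[y_3,y_1]+(\text{terms of degree}\geq4).
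\]

We claim that $W'$ has zero abelianisation. In dimension $(1,2)$ the modules $M_{y-\lambda x}$ form a line through the origin of this chart. For $\lambda\neq0$ they also lie in the first chart, whose critical locus is $\A^3$. So the critical locus has dimension at least $3$ at the origin. Its completion there is cut out in formal $3$-space by the partial derivatives of the abelianisation of $W'$. These must therefore vanish, which proves the claim.

Hence each homogeneous part of $W'$ lies in the commutator ideal, which is generated by the cyclic derivatives of $d_2[y_3,y_1]$. The terms of degree $\geq4$ can thus be removed degree by degree, by substitutions as above; the abelianisation stays zero throughout. By (V4) and (V2), $\Phi_{\cP''}$ is the series of a point.
\end{proof}

\subsection{The class $(0,1)$}

Let $m=\min\{2a,2b+1\}$ be the order of $f$. Let $D$ be the smooth projective model of the curve $w^2=y(1+y^m)$, which has genus $\lfloor m/2\rfloor$.

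If $m=2a$, we call it $D_{4a}$ and let $\zeta\in\mu_{4a}$ act by $(y,w)\mapsto(\zeta^2y,\zeta^{2a+1}w)$. If $m=2b+1$, we call it $D_{2b+1}$ and let $\zeta\in\mu_{2b+1}$ act by $(y,w)\mapsto(\zeta y,\zeta^{b+1}w)$.

\begin{lemma}\label{lem:rankone}
We have $\BPS_{(0,1)}=\LL^{-1}(1-[D])+r$, where $r=2$ if $a\leq b$ and $r=3$ if $a>b$.
\end{lemma}

\begin{proof}
By \eqref{eq:bps} and \eqref{eq:part}, $\BPS_{(0,1)}$ is the vanishing cycle of $x^2y-f(y)$ at the origin of $\A^2$. Write $f=y^mg$ with $g(0)=1$. In the formal coordinates $xg^{-1/(2m)}$ and $yg^{1/m}$ the function becomes $F=x^2y-y^m$, whose only critical point is the origin.

If $m=2a$, then $F$ has degree $4a$ for the weights $(2a-1,2)$. If $m=2b+1$, then it has degree $2b+1$ for the weights $(b,1)$. The fibre $F^{-1}(0)$ consists of $r$ curves of class $\LL$ meeting only at the origin. Putting $w=xy$ identifies $F^{-1}(1)$ equivariantly with the complement in $D$ of $r$ fixed points, namely $(0,0)$ and the $r-1$ points at infinity. By (V3),
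\[
\BPS_{(0,1)}=\LL^{-1}\big((r\LL-r+1)-([D]-r)\big)=\LL^{-1}(1-[D])+r.\qedhere
\]
\end{proof}

\subsection{The classes $(0,k)$ for $k\geq2$}

\begin{lemma}\label{lem:higher}
We have $\hodge(\BPS_{(0,2)})=\hodge(\LL^{-1/2}(1-[\mu_a]))$, and $\hodge(\BPS_{(0,k)})=0$ for $k\geq3$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:hodge} to $\cW=x^2y-f(y)$. Write a pair of $2\times2$ matrices as $x=\alpha+x_0$ and $y=\beta+y_0$, with $\alpha,\beta$ scalar and $x_0,y_0$ traceless. By classical invariant theory \cite{Pro84}, $\cM_2$ is $\A^5$ with coordinates $\alpha$, $\beta$, $\tr x_0^2$, $\tr x_0y_0$ and the scalar $z=y_0^2$. We have $\tr f(y)=2z^a+\beta g(\beta,z)$ for a polynomial $g$, so
\[
\tr\cW=\beta\,(\tr x_0^2+2\alpha^2-g)+2\alpha\tr x_0y_0-2z^a .
\]
By (V2) and (V3), its vanishing cycle at the origin is $\LL^{-1/2}(1-[\mu_a])$. This proves the first claim.

In the completed Jacobi algebra $\Gamma$ we have $xy=-yx$ and $x^2=f'(y)$. Since $x$ commutes with $f'(y)$, we get $xy^{2a-1}=0$. Multiplying by $x$ gives $f'(y)y^{2a-1}=0$, and so $y^{2a+m-2}=0$. Thus $\Gamma$ is spanned by the $y^i$ with $i<2a+m-2$ and the $xy^i$ with $i<2a-1$, and
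\[
\dim\Gamma\leq(m+1)+4(a-1).
\]
Taking Euler characteristics in Lemma \ref{lem:rankone} and in the first claim gives $\dim B_1=m+1$ and $\dim B_2=a-1$. Theorem \ref{thm:hodge}(2) now forces $B_k=0$ for $k\geq3$.
\end{proof}

\section{Reflections on Jet Spaces}\label{sec:refl}

It remains to prove Proposition \ref{prop:refl}. The set $Z^0_\delta$ is empty unless $\delta_0\leq\delta_1$, and $Z^1_\delta$ is empty unless $\delta_1\leq4\delta_0$. This gives the statement about supports.

Fix $n\geq1$, and put $A=A_n$ and $q=[A]=\LL^{n+1}$. We have
\[
\dim\Rep_\delta-\dim\GL_\delta=\delta_1^2+2\delta_0\delta_1,\qquad [\GL_\delta(A)]=\LL^{n\dim\GL_\delta}[\GL_\delta].
\]
After rescaling $T$ in \eqref{eq:DL}, the coefficient of $t^\delta$ in $\Phi^i$ is therefore $-\lim_{T\to\infty}\sum_nI^i_n(\delta)T^n$, where
\[
I^i_n(\delta)=q^{-\delta_1^2/2-\delta_0\delta_1}\,\frac{\langle\cL_nZ^i_\delta,\tr W\rangle}{[\GL_\delta(A)]}.
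\]
So it suffices to show that $I^i_n(\delta)=I^i_n(\rho_i\delta)$, which we do in Lemmas \ref{lem:r0} and \ref{lem:r1}. From now on $V_i=A^{\delta_i}$, and all maps and traces are over $A$.

\subsection{Cancellation}

\begin{lemma}\label{lem:cancel}
Let $S$ be a $\mu_n$-variety, let $U\subset S\times A^r$ be an invariant subvariety, and let $F\colon U\to A$ be equivariant. Let $(H_p)_{p\in S}$ be an invariant family of $A$-submodules of $A^r$ that is a vector bundle over each piece of a finite invariant stratification of $S$. Suppose that $U$ is stable under translation by the $H_p$, and that for each $(p,v)\in U$ the map
\[
H_p\to A,\qquad v'\mapsto F(p,v+v')-F(p,v)
\]
is $A$-linear. If $U^\circ\subset U$ is the locus where this map is zero, then $\langle U,F\rangle=\langle U^\circ,F\rangle$.
\end{lemma}

\begin{proof}
We may assume that $H$ is a subbundle. The set $U\setminus U^\circ$ is a union of cosets of the $H_p$, parametrised by a constructible subset $B$ of the quotient bundle. On each of these cosets the values of $F$ form a coset of a nonzero ideal of $A$, and every nonzero ideal contains $\tau^n$. Hence the loci $F=0$ and $F=\tau^n$ in the coset are either both empty or are parallel affine subspaces of the same dimension. Stratify $B$ by this dimension. Over each stratum we get two equivariant affine bundles of equal rank, and their classes cancel.
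\end{proof}

We need two more rules for the bracket.

First, choosing a basis of a rank $k$ direct summand or free quotient of $A^r$ multiplies the bracket by $[\GL_k(A)]$. Indeed, the bundle of bases is equivariantly trivial over the jets of each standard chart of the Grassmannian, and $\mu_n$ acts linearly on the fibres of $\GL_k(A)\to\GL_k$.

Second, $\langle U,-F\rangle=\langle U,F\rangle$ for all pairs below. The substitution $\tau\mapsto\zeta\tau$ with $\zeta^n=-1$ acts on each of them, commutes with $\mu_n$, and exchanges the fibres over $\pm\tau^n$.

Apply Lemma \ref{lem:cancel} to all translations of $d$. By \eqref{eq:trW} this imposes $y^2c=cs$, and then $d$ contributes a factor $q^{\delta_0\delta_1}$. Thus
\begin{equation}\label{eq:reduced}
I^i_n(\delta)=q^{-\delta_1^2/2}\,\frac{\langle U^i_\delta,F\rangle}{[\GL_\delta(A)]},\qquad F=\tr\big(x^2y-f(y)\big)+2\tr s^a .
\end{equation}
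Here $U^i_\delta$ consists of the tuples $(s,c,x,y)$ over $A$ that satisfy $y^2c=cs$ and whose reduction modulo $\tau$ satisfies the conditions defining $Z^i_\delta$.

\subsection{The reflection at vertex $0$}

\begin{lemma}\label{lem:r0}
For $0\leq\delta_0\leq\delta_1$ we have $I^0_n(\delta)=I^0_n(\rho_0\delta)$.
\end{lemma}

\begin{proof}
On $U^0_\delta$ the pair $(s,c)$ amounts to a $y^2$-invariant direct summand $K=\im c$ of $V_1$, of rank $\delta_0$, together with a basis. Let $G_\delta$ be the variety of such triples $(x,y,K)$ with $y$ nilpotent modulo $\tau$. Then
\[
I^0_n(\delta)=q^{-\delta_1^2/2}\,\frac{\langle G_\delta,F\rangle}{[\GL_{\delta_1}(A)]},\qquad F=\tr\big(x^2y-f(y)\big)+2\tr_K y^{2a}.
\]
The map $(x,y,K)\mapsto(x^\tp,-y^\tp,K^\perp)$ is an equivariant isomorphism $G_\delta\to G_{\rho_0\delta}$. The values of $F$ at a point and at its image add up to
\[
-\tr\big(f(y)+f(-y)\big)+2\tr_Ky^{2a}+2\tr_{V_1/K}y^{2a},
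\]
which is zero by \eqref{eq:even}. The remaining factors depend only on $\delta_1$, which $\rho_0$ preserves.
\end{proof}

\subsection{The reflection at vertex $1$}

\begin{lemma}\label{lem:r1}
For $0\leq\delta_1\leq4\delta_0$ we have $I^1_n(\delta)=I^1_n(\rho_1\delta)$.
\end{lemma}

\begin{proof}
Put $P=V_0\oplus V_0$ and
\[
\kappa=(c,yc)\colon P\to V_1,\qquad \sigma=\sigma(s)=\mat{0&s\\1&0}\in\End(P).
\]
Then $U^1_\delta$ is the variety of tuples $(s,\kappa,x,y)$ such that $y\kappa=\kappa\sigma$, the map $\pi=(\kappa,x\kappa)\colon P\oplus P\to V_1$ is surjective, and $s,y$ are nilpotent modulo $\tau$.

\emph{Step 1: a second cancellation.} Keeping $(s,\kappa)$ fixed, consider the translations
\[
(x,y)\mapsto(x+\kappa\theta,\ y+\kappa\theta'),\qquad \theta,\theta'\in\Hom(V_1,P),\quad\theta\kappa=\theta'\kappa=0.
\]
The pairs $(\kappa\theta,\kappa\theta')$ form an $A$-module. These modules form a vector bundle once we stratify by the ranks of the linear maps that define them.

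The translations change neither $x\kappa$ nor $y\kappa$. Since $\theta'y^k\kappa=\theta'\kappa\sigma^k=0$ for all $k\geq 0$, they do not change the trace of any power of $y$. So they preserve $U^1_\delta$ and $\tr f(y)$. In a cyclic word of length three any two letters are adjacent, so the terms of $\tr x^2y$ of order $\geq2$ in $(\theta,\theta')$ vanish. Hence $F$ changes by the linear expression
\[
\tr\big(\theta\,(xy+yx)\kappa\big)+\tr\big(\theta'x^2\kappa\big).
\]

The ring $A$ is self-injective, so $\im\kappa$ is the common kernel of the functionals on $V_1$ that vanish on it. The expression is therefore zero for all $\theta,\theta'$ exactly when $(xy+yx)\kappa$ and $x^2\kappa$ have image in $\im\kappa$. By Lemma \ref{lem:cancel} we may restrict to this locus. As $P$ is free, it is the locus where there exist $\eta,\xi\in\End(P)$ with
\begin{equation}\label{eq:lift}
(xy+yx)\kappa=\kappa\eta,\qquad x^2\kappa=\kappa\xi .
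\end{equation}
Put $j=\dim_\C\ker\kappa$. The solutions $(\eta,\xi)$ form a torsor under $\Hom(P,\ker\kappa)^2$, which has dimension $4\delta_0j$. We may thus include $(\eta,\xi)$ in the data, at the cost of a factor $\LL^{-4\delta_0j}$.

\emph{Step 2: invariant submodules.} On $E=P\oplus P$ define
\[
\tilde x=\mat{0&\xi\\1&0},\qquad \tilde y=\mat{\sigma&\eta\\0&-\sigma}.
\]
The equations $y\kappa=\kappa\sigma$ and \eqref{eq:lift} say precisely that $x\pi=\pi\tilde x$ and $y\pi=\pi\tilde y$. So $K=\ker\pi$ is a direct summand of $E$ that is invariant under $\tilde x$ and $\tilde y$.

Conversely, take $(s,\eta,\xi)$ and a surjection $\pi\colon E\to V_1$ with invariant kernel. This determines $x$, $y$ and $\kappa=\pi|_{P\oplus0}$, and the shape of $\tilde x$ gives $\pi=(\kappa,x\kappa)$. If $s$ is nilpotent modulo $\tau$, then so are $\tilde y$ and $y$.

Let $G_{\delta,j}$ be the variety of tuples $(s,\eta,\xi,K)$, where $s$ is nilpotent modulo $\tau$ and $K\subset E$ is an invariant direct summand of corank $\delta_1$ with $\dim_\C\big(K\cap(P\oplus0)\big)=j$. Forgetting the basis of $E/K$ turns \eqref{eq:reduced} into
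\begin{equation}\label{eq:roof}
I^1_n(\delta)=\sum_j\LL^{-w(\delta,j)}\frac{\langle G_{\delta,j},F\rangle}{[\GL_{\delta_0}(A)]},\qquad w(\delta,j)=\tfrac12(n+1)\delta_1^2+4\delta_0j,
\end{equation}
where $F=\tr_{E/K}\big(\tilde x^2\tilde y-f(\tilde y)\big)+2\tr s^a$.

\emph{Step 3: orthogonal complements.} Give $P$ and $E$ the symplectic forms
\begin{gather*}
\omega_P\big((v_1,v_2),(v_1',v_2')\big)=v_1^\tp v_2'-v_2^\tp v_1',\\
\omega_E\big((p_1,p_2),(p_1',p_2')\big)=\omega_P(p_1,p_2')+\omega_P(p_2,p_1'),
\end{gather*}
and denote adjoints by $\dagger$. Then $\sigma(s)^\dagger=-\sigma(s^\tp)$, and hence
\[
\tilde x^\dagger=\mat{0&\xi^\dagger\\1&0},\qquad \tilde y^\dagger=\mat{\sigma(s^\tp)&\eta^\dagger\\0&-\sigma(s^\tp)}.
\]
These are the operators attached to $(s^\tp,\eta^\dagger,\xi^\dagger)$. They preserve $K^\perp$, which has corank $4\delta_0-\delta_1$. Since $P\oplus0$ is Lagrangian, the module $K^\perp\cap(P\oplus0)=(K+(P\oplus0))^\perp$ has complex dimension
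\[
j'=j+(n+1)(\delta_1-2\delta_0).
\]
So $(s,\eta,\xi,K)\mapsto(s^\tp,\eta^\dagger,\xi^\dagger,K^\perp)$ is an equivariant isomorphism $G_{\delta,j}\to G_{\rho_1\delta,j'}$, with inverse given by the same formula.

Since $E/K^\perp$ is dual to $K$, the values of $F$ at a point and at its image add up to
\[
\tr_E\big(\tilde x^2\tilde y-f(\tilde y)\big)+4\tr s^a .
\]
This is zero. Indeed, $\tr_E\tilde x^2\tilde y=\tr\xi\sigma-\tr\xi\sigma=0$, and \eqref{eq:even} gives $\tr_Ef(\tilde y)=2\tr\sigma^{2a}=4\tr s^a$. Hence $\langle G_{\delta,j},F\rangle=\langle G_{\rho_1\delta,j'},F\rangle$. Finally,
\[
w(\rho_1\delta,j')-w(\delta,j)=(n+1)\Big(\tfrac12(4\delta_0-\delta_1)^2-\tfrac12\delta_1^2+4\delta_0(\delta_1-2\delta_0)\Big)=0 .
\]
The sums \eqref{eq:roof} for $\delta$ and $\rho_1\delta$ therefore agree term by term.
\end{proof}

This proves Proposition \ref{prop:refl}, and with it Theorems \ref{thm:A} and \ref{thm:B}.

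\end{document}
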